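# Product Measure Approximation without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achlioptas and Siminelakis asked for general conditions under which the uniform measure on a set of graphs lies between two nearly equal product measures. They treated sets that are symmetric under a partition of the edges into few parts. We give conditions that involve no symmetry and no upper bound on the number of constraints. Let $S$ be the set of 0/1 solutions of an integer system of linear equations and inequalities with short columns. Suppose that each constraint can be moved by one unit in polylogarithmically many disjoint local ways, using edges that entropy maximization does not freeze. Then the uniform measure on $S$ is sandwiched around a maximum entropy product measure. For real convex constraints, neither hypothesis is needed once the constraints are blurred by Gaussian noise of order $\sqrt{\log N}$ times the effect of one edge, where $N$ is the number of possible edges. This order is optimal.

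## 1 Introduction

Many random graph models are given by a list of constraints, with all graphs that satisfy them equally likely. The constraints make the edges dependent, while most of our tools need independence. A *sandwich* removes this difficulty for all monotone properties at once. It is a coupling in which
$$G^-\subseteq G\subseteq G^+$$
with high probability, where $G$ is the constrained graph and $G^\pm$ have independent edges with nearly equal probabilities.

Sandwiches have mostly been built one model at a time. For regular graphs one was conjectured by Kim and Vu [11]. After work including [6, 7], it was obtained by Behague, Il'kovič and Montgomery [4]. Gao and Ohapkin [8] proved the lower inclusion for a range of irregular degree sequences.

Achlioptas and Siminelakis [1] asked for a general theorem. They consider sets in which membership depends only on the number of edges in each of $k$ parts. They require order $k\log n$ edges and non-edges in every part, which forces $k$ to be at most about the square root of the number of possible edges. This excludes systems in which every vertex, cable or region has its own constraint and the constraints overlap irregularly. Such systems are our subject.

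### 1.1 Our Contribution

Identify a graph with a vector $x\in\{0,1\}^N$. Let $S=\{x: Ax\in\mathcal I\}$, where $A$ is an integer matrix and $\mathcal I$ is a product of intervals. We use two conditions.

*Switches.* Each constraint can be changed by one unit, leaving the others fixed, by flipping a few edges. This can be done in many disjoint ways.

*Thickness.* The edges of the switches have probabilities away from 0 and 1 at the maximum entropy point, and this survives small perturbations of the objective.

**Theorem (Informal).** *If the columns of $A$ have polylogarithmic length, polylogarithmically many switches per constraint make the uniform measure on a thick set $S$ sandwichable.*

The number of constraints can be as large as $N/\operatorname{polylog}N$. The conditions can be checked without counting graphs. We also prove that blurred convex constraints need neither condition.

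**Outline of the Paper.** Sections 2 and 3 explain the hypotheses and give applications. Section 4 states the results, Section 5 outlines the proofs, and Section 6 discusses their scope. The proofs are in Sections 7–10.

## 2 Motivation

**Existing General Results.** Barvinok and Hartigan [2] and Kuperberg, Lovett and Peled [12] count solutions of general linear systems through local limit theorems. They need the variances, or the size of the structure, to exceed a superlinear power of the number of constraints, and [12] also needs a transitive symmetry group. Our switches are a relative of the local decodability condition of [12].

**Why Switches?** Some arithmetic hypothesis is necessary. The equation $x_1+x_2+2\sum_{e\ge3}x_e=2b$ forces $x_1=x_2$, although its maximum entropy point is well behaved. At least logarithmically many switches are needed too. If $N$ edges are split into blocks of size $o(\log N)$, each required to be half full, then $G^+$ misses some block entirely.

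**Why Not Convexity Alone?** The main theorem in the arXiv version of [1] assumes only that the allowed edge counts are the integer points of a convex set. This is not enough (Proposition 1(a)). Its proof uses the further property, called approximate unimodality there, that the entropy maximizer is near an allowed point. With many constraints, even very wide slabs fail (Proposition 1(b)). Convexity does suffice once the constraints are blurred.

## 3 Applications

**Capacities.** Let $E_1,\dots,E_k$ be arbitrary sets of edges, for instance the edges routed through each cable of a network. Allow at most $b_j\ge\beta|E_j|$ edges from $E_j$, with $\beta>0$ fixed. Suppose that each edge lies in polylogarithmically many sets and that each set has a large enough polylogarithmic number of edges of its own. Then the uniform measure is sandwichable, whatever the pattern of overlaps (Corollary 1).

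**Tables with Given Line Sums.** Fix $p\in(0,1)$. Prescribe all $3n^2$ line sums of an $n\times n\times n$ binary array, that is, the codegrees of a tripartite 3-graph. Suppose they are integers, are the line sums of some real array, and lie within $c(p)n$ of $pn$. Then the uniform measure is sandwiched within $O(n^{-1/400})$ of the maximum entropy array (Section 10).

**Wire Budgets and Logistic Regression.** Take arbitrary points in a metric space of diameter 1. Impose a budget on the total length of the edges and another at every vertex. Blur each budget by Gaussian noise of standard deviation $C\sqrt{\log n}/\epsilon$. By Theorem 2, the graph is sandwiched between logistic models whose log-odds differ by $O(\epsilon)$. No binning of lengths is needed. The same theorem justifies the logistic model for arbitrary feature vectors, where [1] needed few distinct ones.

## 4 Definitions and Results

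Write $\operatorname{sig}(u)=1/(1+e^{-u})$, and let $\operatorname{logit}$ be its inverse. Both act coordinatewise. Let $G(q)$ be the product measure with edge probabilities $q$, truncated to $[0,1]$. Let $U(S)$ be the uniform measure on $S$. The columns of $A$ are $a_e$, and $|\cdot|$ is the Euclidean norm.

**Sandwiching.** A law $\nu$ is *sandwiched between $q^-$ and $q^+$ with error $\beta$* if $G\sim\nu$ and $G^\pm\sim G(q^\pm)$ can be coupled so that $G^-\subseteq G\subseteq G^+$ with probability at least $1-\beta$.

**Switch.** A *switch for constraint $j$* is a vector $w\in\{0,\pm1\}^N$ such that $Aw$ is the unit vector $\mathbf e_j$. Its *edges* are its support.

**Entropic Optimizers.** Let $H(q)$ be the entropy of $G(q)$. Assuming the feasible set is nonempty, put
$$q^\psi=\arg\max\{H(q)+\psi\cdot q:\ q\in[0,1]^N,\ Aq\in\mathcal I\},\qquad \psi\in\mathbb R^N .$$

**Theorem 1 (Main result).** *Let $A\in\mathbb Z^{k\times N}$ satisfy $|a_e|\le\Delta$ for all $e$. Let $\mathcal I$ be a product of closed intervals with integer or infinite endpoints, possibly single points, and let $S=\{x\in\{0,1\}^N:Ax\in\mathcal I\}$. Let $0<\alpha,\epsilon\le1/2$. Suppose that:*

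*(i) there is a family of pairwise edge-disjoint switches, each with at most $\ell$ edges, containing $\mu$ switches for every constraint;*

*(ii) $q^\psi_e\in[\alpha,1-\alpha]$ for every edge $e$ of these switches and every $\|\psi\|_\infty\le\epsilon$.*

*Put $\Lambda=\lceil\Delta\,(8/(\alpha\epsilon))^{\ell}\log N\rceil$. If $N$ exceeds an absolute constant and $\mu\ge\Lambda^{50}$, then $S\ne\emptyset$. Moreover, for some $\|\psi\|_\infty\le\epsilon$, the measure $U(S)$ is sandwiched between $q^\psi-\epsilon$ and $q^\psi+\epsilon$ with error $e^{-\Lambda}$.*

For packing constraints, thickness is automatic.

**Corollary 1.** *Let $A\ge0$ and $S=\{x:Ax\le b\}$, where $A$ and $b$ are integral and $b_j\ge\beta\sum_eA_{je}$ for some $\beta\in(0,1]$. Suppose every $\mathbf e_j$ occurs at least $\mu$ times as a column. Then (i) and (ii) hold with $\ell=1$ and $\alpha=\beta/4$.*

For well-conditioned equations, the perturbation $\psi$ can be removed.

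**Corollary 2.** *Assume (i) and let $\mathcal I=\{b\}$. Let $\operatorname{logit}q^*$ lie in the row space of $A$, with $q^*_e\in[2\alpha,1-2\alpha]$ on the switches. Put $D=\operatorname{diag}(q^*_e(1-q^*_e))$ and $P=A^T(ADA^T)^{-1}AD$, and let $\kappa\ge\|P\|_{\infty\to\infty}$. Suppose $b=A(q^*+Dv)$, where $\|v\|_\infty$ and $\epsilon$ are at most $1/(40\kappa^2)$. Then (ii) holds, and $\|q^\psi-q^0\|_\infty\le\kappa\epsilon$ whenever $\|\psi\|_\infty\le\epsilon$.*

Now let $A$ be real, let $p\in(0,1)^N$, and let $K\subseteq\mathbb R^k$ be closed, convex and nonempty. Define
$$\nu_K(x)\ \propto\ \mathbb P(G(p)=x)\int_K e^{-|y-Ax|^2/2}\,dy ,$$
where $dy$ is Lebesgue measure on the affine hull of $K$ (a point mass if $K$ is a point). If $K$ has interior, this is the law of $x\sim G(p)$ given that $Ax+g\in K$, for an independent standard Gaussian vector $g$.

**Theorem 2.** *There is an absolute $c>0$ with the following property. If $N\ge2$ and $|a_e|^2\le\delta\le c/\log N$ for all $e$, then there is $\lambda\in\mathbb R^k$ such that, for all $\epsilon\in[\delta,1]$, the law $\nu_K$ is sandwiched between the two vectors $\operatorname{sig}(\operatorname{logit}p+A^T\lambda\pm3\epsilon)$ with error $4Ne^{-\epsilon^2/(2\delta)}$.*

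Both theorems rest on the following, which holds in every dimension.

**Theorem 3.** *There is an absolute $c>0$ with the following property. Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^k$ whose support sizes sum to at most $L$, where $L\ge2$. Suppose $|X_i|^2\le\delta\le c/\log L$. If $g$ is an independent standard Gaussian vector, then $X_1+\dots+X_n+g$ has a log-concave density.*

**Proposition 1.** *For infinitely many $N$, each of the following includes a measure that is not sandwiched between any $q-\frac15$ and $q+\frac15$ with error $\frac13$:*

*(a) $U(S)$, where $S$ is convex and symmetric in the sense of [1], with two parts and thickness $N/4$;*

*(b) $U(\{x:\|Ax-b\|_\infty\le W\})$, where $A$ is real with $|a_e|=1$ and $W\sim N^{1/12}$;*

*(c) $\nu_K$ with $|a_e|^2\le120/\log N$.*

## 5 Technical Overview

**Log-concavity.** Theorem 3 concerns the free energy of a spin system with a positive semidefinite interaction of unrestricted rank and norm. The Legendre transform of this free energy satisfies a flow equation. This is Wetterich's equation [18], used for Ising models in [10] to generate Plefka's expansion [16]. It is a backward heat equation, so we cannot estimate its solution directly.

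We build an approximate solution by about $1/\delta$ Picard iterations on shrinking polydiscs, in the style of abstract Cauchy–Kovalevskaya theorems [15]. Its partition function is nearly linear in the activities of each variable. This identifies it with the true partition function.

**Coupling.** Log-concavity bounds how much the other edges reveal about a given edge. The calculation is the one for the Gaussian mechanism in differential privacy [5]. Revealing the edges one at a time then gives Theorem 2.

**Exact Constraints.** We generate the Gaussian noise inside the graph. From a small reservoir of switches we extract independent coins, as in McDonald's Bernoulli part decomposition [13]. We choose their odds to form a geometric progression. By the finite form of Jacobi's triple product, their sum is then almost exactly a discrete Gaussian. Summing out the coins leaves a blurred model that dominates the exact one. A continuity argument shows that the two are close in total variation. The reservoir is placed inside a sparse random set of edges, which we add to $G^+$ and delete from $G^-$.

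## 6 Discussion

For two-valued variables, Theorem 3 is a covariance bound for an Ising model. The closest earlier bounds require an interaction of bounded spectral width [3], or allow one additional negative eigenvalue [14].

The width in Theorem 1 is additive. It gives a multiplicative sandwich, as in [1], when $\epsilon$ is small compared with the edge probabilities. In particular, Theorem 1 does not recover the sparse range of [4]. Theorem 2 has no such restriction. We have not optimized the exponent 50.

## 7 Proof of Theorem 3

Index the values of $X_i$ by a *block* $\Omega_i$ of *letters*, and let $\Omega$ be the disjoint union of the blocks. Letter $\omega$ has probability $\pi_\omega>0$ and vector $v_\omega$. Let $V$ have columns $v_\omega$, and put $J=V^TV$. A *configuration* is a vector $x\in\{0,1\}^\Omega$ with one 1 in each block. Put
$$F(h)=\log\sum_x e^{h\cdot x-\frac12x^TJx}.$$
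Up to a constant, the log-density in question is $-|y|^2/2+F(\log\pi+V^Ty)$.

Let $\mathcal M$ be the set of positive vectors with block sums 1, and $\mathcal T$ the space of vectors with block sums 0. For a symmetric matrix $B$ that is nondegenerate on $\mathcal T$, let $B^\dagger$ be the symmetric matrix with range $\mathcal T$ and $B^\dagger Bu=u$ on $\mathcal T$. For $t\in[0,1]$ and a function $\Psi$ of $z\in\mathbb C^\Omega$, define
$$\Sigma=\big(\operatorname{diag}(1/z)+tJ+\nabla^2\Psi\big)^\dagger,\qquad \mathcal N\Psi=\tfrac12\operatorname{tr}(J\Sigma),\qquad \mathcal L_\Psi f=\tfrac12\operatorname{tr}(\Sigma J\Sigma\,\nabla^2f).$$
Since $\partial(B^\dagger)=-B^\dagger(\partial B)B^\dagger$,
$$\partial_\omega\mathcal N\Psi=-\mathcal L_\Psi(\log z_\omega+\partial_\omega\Psi).\tag{1}$$
We shall solve $\partial_t\Psi=\mathcal N\Psi$ approximately. The letter $C$ denotes absolute constants, independent of the constant $c_0$ below.

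### 7.1 The Basic Estimate

Fix $m\in\mathcal M$ and put $d=\operatorname{diag}(m)$. Let $D=(d^{-1})^\dagger$. It is block diagonal, with entries $m_\omega\mathbb 1_{\omega=\omega'}-m_\omega m_{\omega'}$ inside a block. Thus $0\preceq D\preceq d$ and $|(Du)_\omega|\le2m_\omega\|u\|_\infty$. Define
$$P(\rho)=\{z:|z_\omega-m_\omega|<\rho m_\omega\ \forall\omega\},\qquad \|B\|_*=\max_\omega\sum_{\omega'}|B_{\omega\omega'}|m_{\omega'},$$
$$[f]=\max_{\|u\|_\infty,\|u'\|_\infty\le1}|\nabla^2f(Du,Du')| ,$$
with $u,u'$ complex. Cauchy's estimates give, on $P(\rho-\gamma)$,
$$\|\nabla^2\Psi\|_*\le\gamma^{-1}\sup_{P(\rho)}\|\nabla\Psi\|_\infty,\qquad [f]\le16\gamma^{-2}\sup_{P(\rho)}|f|.\tag{2}$$
The second estimate uses only directions in $\mathcal T$. So it also holds within the *slice* $m+\mathcal T_{\mathbb C}$.

We use Grothendieck's inequality [9] in the following form. If $|\sum B_{\omega\omega'}u_\omega u'_{\omega'}|\le1$ whenever $\|u\|_\infty,\|u'\|_\infty\le1$, then $|\sum B_{\omega\omega'}\,y_\omega\cdot y'_{\omega'}|\le2\max|y_\omega|\max|y'_{\omega'}|$ for complex vectors $y_\omega,y'_{\omega'}$.

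**Lemma 1.** *Let $z\in P(1/20)$, and suppose $\|\nabla^2\Psi\|_*,\|\nabla^2\Psi'\|_*\le1/16$ at $z$. Then $\Sigma$ exists and $|\Sigma_{\omega\omega'}|\le C\min(m_\omega,m_{\omega'})$. For an absolute $C_1$,*
$$|\mathcal L_\Psi f|\le C_1\delta[f],\qquad|(\mathcal L_\Psi-\mathcal L_{\Psi'})f|\le C_1\delta\,\|\nabla^2\Psi-\nabla^2\Psi'\|_*\,[f].$$

*Proof.* Let $E=\operatorname{diag}(1/z-1/m)+\nabla^2\Psi$, so $\|E\|_*\le1/8$. Then $\|ED\|_{\infty\to\infty}\le1/4$. Schur's test gives $\|D^{1/2}ED^{1/2}\|\le\|d^{1/2}Ed^{1/2}\|\le1/8$. Hence
$$G:=(d^{-1}+E)^\dagger=D(I+ED)^{-1}=D^{1/2}(I+D^{1/2}ED^{1/2})^{-1}D^{1/2}.$$
The Hermitian part of $\Xi=VGV^T$ is therefore at least $\frac67VDV^T$. If $(I+t\Xi)u=u'$, it follows that $|u|^2+\frac67t|D^{1/2}V^Tu|^2\le|u||u'|$. So
$$\|(I+t\Xi)^{-1}\|\le1,\qquad\|\sqrt t\,D^{1/2}V^T(I+t\Xi)^{-1}\|\le1.\tag{3}$$
Thus $\Sigma=(I+tGJ)^{-1}G$ exists, and
$$\Sigma V^T=DY,\qquad Y=(I+ED)^{-1}V^T(I+t\Xi)^{-1},\qquad \Sigma=G-tDY(GV^T)^T .$$
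The rows of $Y$ and of $(I+ED)^{-1}V^T$ have length at most $\frac43\sqrt\delta$. This gives $|\Sigma_{\omega\omega'}|\le Cm_\omega$, and $\Sigma$ is symmetric. Also
$$\mathcal L_\Psi f=\tfrac12\sum_{\omega,\omega'}(Y_\omega\cdot Y_{\omega'})(D\nabla^2fD)_{\omega\omega'},$$
so Grothendieck's inequality gives the bound on $\mathcal L_\Psi f$.

Let $\beta=\|\nabla^2\Psi-\nabla^2\Psi'\|_*$, and use primes for the objects built from $\Psi'$. By the resolvent identity, $(I+ED)^{-1}$ changes by at most $C\beta$ in the $\infty\to\infty$ norm. Likewise $\Xi'-\Xi=VD^{1/2}BD^{1/2}V^T$ with $\|B\|\le C\beta$. By (3) and its transpose,
$$\|(I+t\Xi)^{-1}-(I+t\Xi')^{-1}\|=\|(I+t\Xi)^{-1}t(\Xi'-\Xi)(I+t\Xi')^{-1}\|\le C\beta .$$
So the rows of $Y-Y'$ have length at most $C\beta\sqrt\delta$. Grothendieck's inequality gives the last bound. ∎

At a real point $z=m$ with $\Psi$ real, the proof also shows that $0\preceq\Sigma\preceq G\preceq2D$.

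### 7.2 An Approximate Solution

Let $c_0$ be a small absolute constant and $R=\lfloor c_0/\delta\rfloor$. The constant $c$ of the theorem is chosen after $c_0$. Define
$$\Phi_0=0,\qquad\Phi_{r+1}(t,z)=\int_0^t(\mathcal N\Phi_r)(s,z)\,ds .$$
This recursion does not involve the base point $m$. Put $\Psi=\Phi_R$ and $\varrho=\mathcal N\Psi-\partial_t\Psi$.

**Lemma 2.** *For every $m\in\mathcal M$, the functions $\Psi$ and $\varrho$ are holomorphic on $P(1/40)$. There,*
$$\|\nabla\Psi\|_\infty\le C\delta,\qquad\|\nabla^2\Psi\|_*\le1/16,\qquad\|\nabla\varrho\|_\infty\le2^{-R}.$$

*Proof.* Let $\rho_r=\frac1{20}(1-\frac12\sqrt{r/R})$, so that $\rho_r-\rho_{r+1}\ge1/(80\sqrt{(r+1)R})$. Write $\Theta_r=\Phi_{r+1}-\Phi_r$. We show by induction on $r\le R$ that $\Theta_r$ is holomorphic on $P(\rho_r)$, with
$$\|\nabla\Theta_r\|_\infty\le5C_1\delta\,(t/2)^r.\tag{4}$$
For $r=0$, use (1), Lemma 1 and $[\log z_\omega]\le5$.

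Assume (4) for all $l<r$. On $P(\rho_r)$, (2) and $\delta R\le c_0$ give
$$\|\nabla^2\Theta_l\|_*,\ [\partial_\omega\Theta_l]\ \le\ Cc_0(l+1)(t/2)^l\qquad(l<r).$$
Sum over $l$ and take $c_0$ small. Then $\|\nabla^2\Phi_s\|_*\le1/16$ and $[\log z_\omega+\partial_\omega\Phi_s]\le6$ for $s\le r$. So $\Phi_{r+1}$ is defined on $P(\rho_r)$. By (1),
$$\partial_t\partial_\omega\Theta_r=-\mathcal L_{\Phi_r}\partial_\omega\Theta_{r-1}-(\mathcal L_{\Phi_r}-\mathcal L_{\Phi_{r-1}})(\log z_\omega+\partial_\omega\Phi_{r-1}).$$
By Lemma 1 this is at most $7C_1Cc_0\,\delta\,r(t/2)^{r-1}$ in modulus. Integrating in $t$ cancels the factor $r$ and gives (4). Since $\varrho=\partial_t\Theta_R$, the case $r=R$ of the same bound controls $\nabla\varrho$. ∎

For $m\in\mathcal M$ define
$$\Gamma_t(m)=\sum_\omega m_\omega\log m_\omega+\tfrac t2m^TJm+\Psi(t,m),\qquad \tilde F_t(h)=\sup_{m\in\mathcal M}\big(h\cdot m-\Gamma_t(m)\big).$$
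By Lemma 2, $\Gamma_t$ has positive definite Hessian on $\mathcal T$ and extends continuously to the closure of $\mathcal M$. The entropy term has infinite slope at the boundary, so the supremum is attained in $\mathcal M$. Thus $\tilde F$ is smooth. Its gradient is the maximizer $m$, and its Hessian is $\Sigma(t,m)$.

We have $0\le\Psi\le\operatorname{tr}(JD)$ on $\mathcal M$. Hence $\Gamma_1(x)=\frac12x^TJx$ at every configuration $x$.

### 7.3 Comparison with the Partition Function

**Lemma 3.** *At $t=1$, for every $m\in\mathcal M$ and every block $i$, the diagonal blocks satisfy $(1-\tau)D_{ii}\preceq\Sigma_{ii}\preceq(1+\tau)D_{ii}$ with $\tau=L^{-40}$.*

*Proof.* Fix $\omega,\omega'$ in one block, and let
$$e=\Sigma_{\omega\omega'}-z_\omega\mathbb 1_{\omega=\omega'}+z_\omega z_{\omega'}.$$
On the slice, $e=0$ at $t=0$. We derive its evolution equation, first at real points.

Let $W=e^{\tilde F}$ and $\mathcal A=\partial_t+\frac12\operatorname{tr}(J\nabla_h^2)$. Since $\partial_t\tilde F=-\frac12m^TJm-\partial_t\Psi$, we have $\mathcal AW=\varrho W$. Hence $\mathcal A(Wf)=W(\varrho f+\mathcal Hf)$, where $\mathcal H=\mathcal A+m^TJ\nabla_h$. Write $\mathcal D_\omega=\partial/\partial h_\omega$, which acts on functions of $m$ as $\sum_\chi\Sigma_{\omega\chi}\partial_\chi$. We have
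$$Wm_\omega=\mathcal D_\omega W,\qquad We=(\mathcal D_\omega\mathcal D_{\omega'}-\mathbb 1_{\omega=\omega'}\mathcal D_\omega)W .$$
These operators commute with $\mathcal A$. The first identity therefore gives $\mathcal Hm=\Sigma\nabla\varrho$. By the chain rule, $\mathcal Hf=\partial_tf+\mathcal L_\Psi f+(\Sigma\nabla\varrho)\cdot\nabla f$ for functions $f(t,m)$. The second identity now gives $\partial_te+\mathcal L_\Psi e=s$, where
$$s=\mathcal D_{\omega'}\mathcal D_\omega\varrho+z_\omega\mathcal D_{\omega'}\varrho+(z_{\omega'}-\mathbb 1_{\omega=\omega'})\mathcal D_\omega\varrho-(\Sigma\nabla\varrho)\cdot\nabla e .$$
By analytic continuation this holds on the slice of $P(1/40)$.

On $P(1/40)$, Lemmas 1 and 2 give $|e|\le Cm_\omega$ and $|\mathcal D_\chi\varrho|\le CL2^{-R}m_\chi$ for every letter $\chi$. By Cauchy's estimate, $|s|\le CL2^{-R}m_\omega$ on $P(1/80)$.

Iterate $e(t)=\int_0^t(s-\mathcal L_\Psi e)$ a total of $R$ times, shrinking the radius by $1/(160R)$ each time. By (2) and Lemma 1, each application of $\mathcal L_\Psi$ costs a factor $C\delta R^2\le R/10$. Therefore
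$$|e(1,m)|\le Cm_\omega\Big(L2^{-R}e^{R/10}+\frac{(R/10)^R}{R!}\Big)\le CL\exp(-R/2)\,m_\omega .$$
By symmetry we may replace $m_\omega$ by $\sqrt{m_\omega m_{\omega'}}$.

Both $\Sigma_{ii}$ and $D_{ii}$ annihilate constants, so it suffices to test vectors $u$ with $\sum m_\omega u_\omega=0$. For these, $u^TD_{ii}u=\sum m_\omega u_\omega^2$. The lemma follows with $CL^2\exp(-R/2)$ in place of $\tau$. This is at most $L^{-40}$ if $c$ is small. ∎

**Lemma 4.** $|\tilde F_1-F|\le2L\tau$.

*Proof.* For $\beta>0$ and $u\in[0,\infty)^\Omega$, let
$$W_\beta(u)=\max_{m\in\overline{\mathcal M}}\ e^{-\beta\Gamma_1(m)}\prod_\omega u_\omega^{m_\omega},\qquad 0^0=1 .$$
This function is continuous and homogeneous of degree 1 in each block. It satisfies $W_\beta(e^{\beta h})=e^{\beta\tilde F_1(h)}$. For positive $u$ and $\omega,\omega'$ in one block,
$$u_\omega u_{\omega'}\partial_\omega\partial_{\omega'}W_\beta=W_\beta\,(\beta^{-1}\Sigma_{\omega\omega'}-D_{\omega\omega'}).$$
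By Lemma 3, $W_{1-\tau}$ is convex in each block, hence subadditive. Likewise $W_{1+\tau}$ is superadditive.

Split every block of $u$ into its coordinates, and use $\Gamma_1(x)=\frac12x^TJx$. This gives $F_{1+\tau}\le\tilde F_1\le F_{1-\tau}$, where
$$F_\beta(h)=\beta^{-1}\log\sum_xe^{\beta(h\cdot x-\frac12x^TJx)} .$$
There are at most $e^L$ configurations. So the Gibbs variational principle gives $|F_\beta-F|\le|\beta^{-1}-1|L$. ∎

*Proof of Theorem 3.* Let $f(y)=-|y|^2/2+F(\log\pi+V^Ty)$, and define $\tilde f$ in the same way from $\tilde F_1$. Since $0\preceq\Xi\preceq2VDV^T\preceq LI$,
$$\nabla^2\tilde f=-I+V\Sigma V^T=-(I+\Xi)^{-1}\preceq-I/(2L).$$
Along a unit vector, $f'''$ is the third cumulant of a variable bounded by $L$, so $|f'''|\le8L^3$. Compare the second differences of $f$ and $\tilde f$ at step $s=L^{-10}$. By Lemma 4,
$$f''\le-\frac1{2L}+\frac{8L\tau}{s^2}+3L^3s<0.\qquad∎$$

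## 8 Proof of Theorem 2

We prove a more general statement, which Section 9 also needs. Call a nonzero measure $\zeta$ on $\mathbb R^k$ *admissible* if its convolution with the Gaussian density of covariance $I/2$ is finite and log-concave. Prékopa's theorem [17] says that marginals of log-concave functions are log-concave. So Lebesgue measure on a convex set, within its affine hull, is admissible.

Let $X_1,\dots,X_n$ be as in Theorem 3, with $c$ halved. Put $U=\sum X_i$. Let $\nu$ be the joint law of the letters $\omega_i$ and a point $y$ given by
$$\nu\ \propto\ \prod_i\pi_{\omega_i}\cdot e^{-|y-U|^2/2}\,\zeta(dy).$$
Put $g=y-U$ and $\lambda=\mathbb E_\nu g$. Define $Z(u)=\mathbb E\int e^{-|y-U-u|^2/2}\zeta(dy)$, and let $Z_i$ be the same function with $X_i$ omitted.

Split the Gaussian into two halves. Theorem 3 and Prékopa's theorem then show that $Z$ and the $Z_i$ are log-concave. Also $Z(u)e^{|u|^2/2}$ is a Laplace transform, hence log-convex. So
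$$-I\preceq\nabla^2\log Z,\ \nabla^2\log Z_i\preceq0.\tag{5}$$

**Lemma 5.**

*(a) $\mathbb E_\nu e^{u\cdot(g-\lambda)}\le e^{|u|^2/2}$ for all $u$.*

*(b) The marginal law of letter $i$ is proportional to $\pi_\omega e^{\lambda\cdot v_\omega+\phi_\omega}$, where $|\phi_\omega|\le2\delta$ and $\phi_\omega=0$ if $v_\omega=0$.*

*(c) Consider $n'$ of the variables that have the form $X_i=x_ia_i$ with $x_i\in\{0,1\}$, and let $Q_i=\nu(x_i=1)$. For $\delta\le\epsilon\le1$, the law of these bits is sandwiched between the two vectors $\operatorname{sig}(\operatorname{logit}Q\pm\epsilon)$ with error $4n'e^{-\epsilon^2/(2\delta)}$.*

*Proof.* (a) We have $\mathbb E_\nu e^{u\cdot g}=e^{|u|^2/2}Z(u)/Z(0)$ and $\nabla\log Z(0)=\lambda$. Apply concavity.

(b) The marginal is proportional to $\pi_\omega Z_i(v_\omega)$, and $\mathbb E_\nu[g\mid\omega]=\nabla\log Z_i(v_\omega)$. So $\lambda$ is an average of values of $\nabla\log Z_i$ on the ball of radius $\sqrt\delta$. By (5), $|\nabla\log Z_i-\lambda|\le2\sqrt\delta$ on that ball. Integrate from $0$ to $v_\omega$.

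(c) Let $P_s$ be the law of $y$ and the other letters given $x_i=s$, and let $f(s)=\log Z_i(sa_i)$. For $\beta\notin(0,1)$, completing the square and using the concavity of $f$ gives
$$\mathbb E_{P_0}\Big(\frac{dP_1}{dP_0}\Big)^\beta=e^{\beta(\beta-1)|a_i|^2/2+f(\beta)-\beta f(1)+(\beta-1)f(0)}\le e^{\beta(\beta-1)\delta/2}.$$
Let $\mathsf L$ be the likelihood ratio of the bits preceding $x_i$. By Jensen's inequality it obeys the same bound. Also $\mathbb E_{P_1}\mathsf L^\beta=\mathbb E_{P_0}\mathsf L^{\beta+1}$. So $\mathbb E_\nu\mathsf L^{\pm\beta}\le e^{\beta(\beta+1)\delta/2}$ for $\beta\ge1$. Markov's inequality with $\beta=\epsilon/\delta$ gives
$$\nu(|\log\mathsf L|>\epsilon)\le4e^{-\epsilon^2/(2\delta)}.$$
The log-odds of $x_i$ given the preceding bits are $\operatorname{logit}Q_i+\log\mathsf L$. Generate the three vectors one coordinate at a time, with one uniform variable per coordinate. A union bound finishes the proof. ∎

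Theorem 2 follows from (b) and (c), with $X_e=x_ea_e$ and $L=2N$. ∎

## 9 Proof of Theorem 1

Here $\Lambda$ is large. It bounds each of $\ell\Delta$, $(8/\alpha)^\ell$, $(2/\epsilon)^\ell$, $1/(\alpha\epsilon)$ and $32\log N$. Note that $k\le N$, and that $\|a_e\|_1\le\Delta^2$ by integrality. We may assume $\mathcal I\subseteq[-N\Lambda,N\Lambda]^k$. Set
$$r=\Lambda^3,\qquad\sigma=\Lambda^{20},\qquad M=\sigma^2\Lambda^3,\qquad\eta=\Lambda^{-15}.$$

For $\theta\in\mathbb R^k$, let $\mathcal F(\theta)$ be the face of $\mathcal I$ on which $\theta\cdot y$ is minimal. By Lagrange duality, a point $q\in(0,1)^N$ equals $q^\psi$ exactly when, for some $\theta$,
$$\operatorname{logit}q=\psi+A^T\theta,\qquad Aq\in\mathcal F(\theta).\tag{6}$$
By (i) and (ii), $Aq^0$ is interior to $A[0,1]^N$. So the open cube contains a feasible point, and hence contains $q^0$. Let $\theta^*$ be a multiplier for $q^0$.

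Set aside one *reference* switch $w^j$ for each constraint. A *reservoir* consists of $2Mr$ further switches for each constraint, split into $2M$ *cells* of $r$ switches. Fix a reservoir until Section 9.4.

### 9.1 Extracting Gaussian Noise

Give cell $i\in\{1,\dots,2M\}$ of each constraint the bias $p_i=\operatorname{sig}((M+\frac12-i)/\sigma^2)$. Let $\xi_i$ be independent Bernoulli variables with these biases, and put $\mathsf q=e^{-1/\sigma^2}$. The $\mathsf q$-binomial theorem gives, for $|t|\le M$,
$$\mathbb P\Big(\sum_i\xi_i=M+t\Big)\propto\mathsf q^{t^2/2}\binom{2M}{M+t}_{\mathsf q}\propto e^{-t^2/(2\sigma^2)}\chi(t),$$
where
$$\chi(t)=\prod_{i>M+t}(1-\mathsf q^i)\prod_{i=M-t+1}^{2M}(1-\mathsf q^i).$$
Put $\chi(t)=0$ for $|t|>M$. Then
$$0\le\chi\le1,\qquad\chi(t)\ge1-2\sigma^2e^{-\Lambda^3/2}\quad\text{for }|t|\le M/2.\tag{7}$$

Let $x$ be uniform on $\{0,1\}^N$. A switch $w$ is in *state 0* if $x_e=\mathbb 1_{w_e=-1}$ on its edges, and in *state 1* if $x_e=\mathbb 1_{w_e=1}$ on its edges. In a cell of bias $p$, independently *mark* each switch in state 1 with probability $p$, and each switch in state 0 with probability $1-p$. Call the cell *good* if some switch is marked, and *bad* otherwise. Encode the cell by a letter $\omega$, a vector $x^\omega$ supported on the cell, and a coin $\xi$.

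* In a good cell, $\xi$ is the state of the first marked switch. The vector $x^\omega$ consists of the cell's bits with that switch reset to state 0. The letter records $x^\omega$ and which switch it was.
* In a bad cell, $\xi$ is a fixed most likely value of a Bernoulli($p$) variable. The vector $x^\omega$ consists of the cell's bits minus $\xi$ times its first switch. The letter records $x^\omega$ and that the cell is bad.

Put $v_\omega=Ax^\omega$. A cell of constraint $j$ contributes $v_\omega+\xi\mathbf e_j$ to $Ax$. Given a good letter, $\xi$ is Bernoulli($p$).

Each edge $e$ outside the reservoir is a variable with two letters, whose vectors are $0$ and $a_e$. Let $U$ be the sum of the vectors of all the variables and cells. Let $\pi_\omega$ be the probability of the letter $\omega$, *doubled* if it is bad.

For $y\in\mathcal I\cap\mathbb Z^k$ put $t=y-M\mathbf 1-U$. Define a law on the letters and $y$ by
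$$\nu\ \propto\ \prod\pi_\omega\cdot e^{-|t|^2/(2\sigma^2)}\,e^{-\tau_0|y|^2},\qquad\tau_0=e^{-\sigma^2}.$$

Compare $\nu$ with the probability of seeing given letters together with $Ax=y$. The fixed coin of a bad cell has Bernoulli probability at least $1/2$, and the doubling pays for this. So that probability is a constant times $\nu\cdot\rho$, where
$$0\le\rho\le e^{\tau_0|y|^2}\prod_j\chi(t_j),\quad\text{with equality on the right if all cells are good.}\tag{8}$$

### 9.2 Applying Lemma 5

We apply Lemma 5 to the vectors $v_\omega/\sigma$ and the point $(y-M\mathbf 1)/\sigma$. We have $|v_\omega|\le2\Lambda^4$, and the number $L$ of letters satisfies $\log L\le2\Lambda^4$. So we may take $\delta=4\Lambda^{-32}$.

Admissibility can be checked in each coordinate. Put $s_0^2=\sigma^2/2$ and $s^{-2}=s_0^{-2}+2\tau_0$. By differentiating twice, it suffices to show that a variable $Y$ with weights $e^{-(y-u)^2/(2s^2)}$ on an integer interval has variance at most $s_0^2$, for every $u$.

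Let $Y'$ have weights of the same form on all of $\mathbb Z$, with its centre chosen so that $\mathbb EY'=\mathbb EY$. The ratio of the two mass functions is log-concave. So the mass function of $Y$ is the larger one exactly on an interval $[a,b]$. Summing their difference against $(y-a)(y-b)$ gives $\operatorname{Var}Y\le\operatorname{Var}Y'$. By Poisson summation,
$$\operatorname{Var}Y'\le s^2+Cs^4e^{-2\pi^2s^2}\le s^2+2\tau_0s^4\le s_0^2 .$$

Now put $\lambda=\mathbb E_\nu t/\sigma^2$ and $\bar y=\mathbb E_\nu y$. For $\phi\in\mathbb R^\Omega$ define the strongly convex function
$$\mathcal G_\phi(\theta)=\sum_i\log\sum_{\omega\in\Omega_i}\pi_\omega e^{\theta\cdot v_\omega+\phi_\omega}+M\mathbf 1\cdot\theta+\tfrac12\sigma^2|\theta|^2 .$$
By Lemma 5(b), $\nabla\mathcal G_\phi(\lambda)=\bar y$ for some $\|\phi\|_\infty\le2\delta$. The next lemma is an approximate form of complementary slackness.

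**Lemma 6.** *If $\lambda_j>\eta$, then $\bar y_j$ is within $3/\eta$ of the lower endpoint of its interval. If $\lambda_j<-\eta$, the same holds for the upper endpoint.*

*Proof.* We prove the first statement; the second follows by reflection. Let $Y$ be $y_j$ minus the lower endpoint. We may assume $\mathbb EY\ge2$.

Apply (5) with the $j$th factor of $\zeta$ replaced by a point mass. It shows that the mass function $p(\cdot)$ of $Y$ is proportional to $e^{f}$ on its range, where $f$ is defined on $\mathbb R$ and $-2\sigma^{-2}\le f''\le0$. Differentiation gives $-\mathbb Ef'(Y)=\lambda_j+2\tau_0\bar y_j$.

Comparing the log-concave sequence $p$ with the geometric law of the same mean gives $p(0)\le1/(1+\mathbb EY)$ and $p(1)/p(0)\ge2/3$. Hence $-f'(0)\le f(0)-f(1)\le1$. For $y\ge1$ in the range,
$$-f'(y)\le f(y-1)-f(y)+\sigma^{-2}\le\frac{p(y-1)}{p(y)}-1+\sigma^{-2}.$$
The expectation telescopes, so $-\mathbb Ef'(Y)\le2p(0)+\sigma^{-2}$. Therefore $\eta<\lambda_j\le2/\mathbb EY+2\sigma^{-2}$, which gives the claim. ∎

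Let $\hat\lambda$ be $\lambda$ with its coordinates of modulus at most $\eta$ set to zero. Put $\hat\phi_\omega=\phi_\omega+(\lambda-\hat\lambda)\cdot v_\omega$. Since $\|v_\omega\|_1\le2\Lambda^5$, we have $\|\hat\phi\|_\infty\le3\Lambda^{-10}$. The letter marginals of $\nu$ are proportional to $\pi_\omega e^{\hat\lambda\cdot v_\omega+\hat\phi_\omega}$. By Lemma 6 there is $\hat z$ with
$$\nabla\mathcal G_{\hat\phi}(\hat\lambda)-\hat z\in\mathcal F(\hat\lambda),\qquad\|\hat z\|_\infty\le3/\eta+\sigma^2\eta\le\sigma^2.\tag{9}$$

### 9.3 Locating the Multiplier

Let $\mathcal B$ be the set of $\theta$ such that $|\theta\cdot a_e|\le\operatorname{logit}(1-\alpha)+2$ for all edges $e$ of the switches in (i).

**Lemma 7.** *Let $\theta\in\mathcal B$, $\|\phi\|_\infty\le3\Lambda^{-10}$ and $\|z\|_\infty\le\sigma^2$. Give each variable the law proportional to $\pi_\omega e^{\theta\cdot v_\omega+\phi_\omega}$. Then each cell is bad with probability at most $e^{-\Lambda^2/2}$. Moreover $\nabla\mathcal G_\phi(\theta)-z=Aq$ for a vector $q$ with*
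$$|\operatorname{logit}q_e-\theta\cdot a_e|\le2\|\phi\|_\infty\ \text{ outside the reservoir},\qquad|q_e-\operatorname{sig}(\theta\cdot a_e)|\le\Lambda^{-5}\ \text{ inside it}.$$

*Proof.* Outside the reservoir, let $q_e$ be the mean of $x_e$.

For the cells, compare the given law with the law $\mathbb P_\theta$ obtained by encoding $x\sim G(\operatorname{sig}(A^T\theta))$. Under $\mathbb P_\theta$, each state of each switch has probability at least $(\alpha/8)^\ell\ge1/\Lambda$. The ratio of the two state probabilities of a switch for $j$ is $e^{\theta_j}$, so $e^{|\theta_j|}\le\Lambda$. Each switch is marked with probability at least $1/\Lambda$. So a cell is bad with probability at most $e^{-r/\Lambda}=e^{-\Lambda^2}$.

For a cell of constraint $j$, the law $\mathbb P_\theta$ is the original law of $(\omega,\xi)$ tilted by $e^{\theta\cdot v_\omega+\theta_j\xi}$. Given that the cell is good, the two laws of $\omega$ thus agree up to a factor $e^{2\|\phi\|_\infty}$. The odds of being bad differ by a factor of at most $2e^{2\|\phi\|_\infty+|\theta_j|}\le3\Lambda$. This proves the first claim. It also shows that the two means of $x^\omega$ differ by $O(\Lambda^{-10})$ in each coordinate.

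Under $\mathbb P_\theta$, the coin of a good cell $i$ has mean $\operatorname{sig}(\theta_j+\operatorname{logit}p_i)$. Comparing the sum over $i$ with an integral gives
$$\sum_i\mathbb E_\theta\xi_i=M+\sigma^2\theta_j+O(1).$$
So $u_j:=M+\sigma^2\theta_j-z_j-\sum_i\mathbb E_\theta\xi_i$ satisfies $|u_j|\le2\sigma^2$.

Let $\bar w_j$ be the average of the $2Mr$ reservoir switches for $j$. On the reservoir define
$$q=\operatorname{sig}(A^T\theta)+\sum_{\text{cells}}(\mathbb Ex^\omega-\mathbb E_\theta x^\omega)+\sum_ju_j\bar w_j .$$
Then $Aq=\nabla\mathcal G_\phi(\theta)-z$. The last sum has entries of modulus at most $\sigma^2/(Mr)=\Lambda^{-6}$. ∎

**Lemma 8.** *We have $\hat\lambda\in\mathcal B$. There is $\|\psi\|_\infty\le\epsilon$ with $\|q^\psi-\operatorname{sig}(A^T\hat\lambda)\|_\infty\le2\Lambda^{-5}$.*

*Proof.* By (ii), $\theta^*\in\mathcal B$. Lemma 7 with $\phi=0$ and $z=0$ gives $\nabla\mathcal G_0(\theta^*)=A(q^0+u^*)$, where $u^*$ is supported on the reservoir and $\|u^*\|_\infty\le\Lambda^{-5}$.

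For $s\in[0,1]$, let $\theta(s)$ minimize the strongly convex function
$$\mathcal G_{s\hat\phi}(\theta)-\theta\cdot\big(s\hat z+(1-s)Au^*\big)-\min_{y\in\mathcal I}\theta\cdot y .$$
The minimizer is continuous in $s$. It is characterized by
$$\nabla\mathcal G_{s\hat\phi}(\theta)-s\hat z-(1-s)Au^*\in\mathcal F(\theta).$$
So $\theta(0)=\theta^*$, and $\theta(1)=\hat\lambda$ by (9).

Suppose $\theta(s)\in\mathcal B$. Let $q$ be given by Lemma 7 for $(\theta(s),s\hat\phi,s\hat z)$, and put $q'=q-(1-s)u^*$. Then $Aq'\in\mathcal F(\theta(s))$. The vector $\psi=\operatorname{logit}q'-A^T\theta(s)$ has entries $O(\Lambda^{-5}/\alpha)$, so $\|\psi\|_\infty\le\epsilon$. By (6), $q'=q^\psi$.

Now (ii) gives $|\theta(s)\cdot a_e|\le\operatorname{logit}(1-\alpha)+\epsilon$ on the switches. So $\theta(s)$ lies in the interior of $\mathcal B$, and the path never leaves $\mathcal B$. Take $s=1$. ∎

### 9.4 The Coupling

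By Lemmas 7 and 8, under $\nu$ all cells are good except with probability $Ne^{-\Lambda^2/2}$. Also $|\mathbb E_\nu t_j|=\sigma^2|\lambda_j|\le M/4$. So Lemma 5(a) gives $\nu(|t_j|>M/2)\le2e^{-M^2/(32\sigma^2)}$.

By (7) and (8), $\rho\le1+e^{-3\Lambda}$ everywhere, and $\rho\ge1-e^{-3\Lambda}$ with $\nu$-probability at least $1-e^{-3\Lambda}$. Hence $S\ne\emptyset$, and

$$\text{the laws of the edges outside the reservoir under $U(S)$ and $\nu$ differ by at most $e^{-2\Lambda}$ in total variation.}\tag{10}$$

We next check that the centre does not depend on the reservoir. Let $Q$ be the vector of marginals of $U(S)$. By (10) and $\hat\lambda\in\mathcal B$, we have $|\operatorname{logit}Q_e-\hat\lambda\cdot a_e|\le7\Lambda^{-10}$ on the reference switches. Since $Aw^j=\mathbf e_j$,
$$|\hat\lambda_j-w^j\cdot\operatorname{logit}Q|\le7\ell\Lambda^{-10},$$
where the inner product runs over the edges of $w^j$. So $A^T\hat\lambda$ changes by at most $14\Lambda^{-8}$ in each coordinate when the reservoir changes.

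Fix $q=q^\psi$ from Lemma 8 for one reservoir. Then, for every reservoir, $|\nu(x_e=1)-q_e|\le\Lambda^{-4}$ outside it. Apply Lemma 5(c) with width $\Lambda^{-4}$, and then (10). Under $U(S)$, the edges outside any reservoir are sandwiched between $q\pm\epsilon/2$ with error $2e^{-2\Lambda}$.

Finally, let $T$ contain each edge independently with probability $\epsilon/2$. For each constraint, the number of non-reference switches inside $T$ dominates a $\operatorname{Bin}(\mu-1,1/\Lambda)$ variable. We need $2Mr=2\Lambda^{46}$ of them. By Chernoff's bound, $T$ contains a reservoir except with probability $e^{-2\Lambda}$.

Given $T$, couple $G\sim U(S)$ with $\tilde G^\pm\sim G(q\pm\epsilon/2)$ so that the sandwich holds outside such a reservoir, with the above error. If there is none, couple them arbitrarily. Each $\tilde G^\pm$ is independent of $T$. So $\tilde G^+\cup T$ and $\tilde G^-\setminus T$ have independent edges, with probabilities at most $q+\epsilon$ and at least $q-\epsilon$ respectively. They sandwich $G$ except with probability $3e^{-2\Lambda}\le e^{-\Lambda}$. Adding edges to the first and deleting edges from the second, independently, gives the exact probabilities. ∎

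## 10 Supplementary Proofs

*Proof of Corollary 1.* The columns equal to $\mathbf e_j$ give switches with one edge. Small positive vectors are feasible, so (6) holds with some $\theta\le0$. If $\theta_j<0$, then constraint $j$ is tight, and every edge in it has $q_e^\psi\le e^{\theta_j+\epsilon}$. Hence $e^{\theta_j+\epsilon}\ge\beta$. So the edges with column $\mathbf e_j$ have log-odds in $[\log\beta-1,\frac12]$, which gives (ii). ∎

*Proof of Corollary 2.* Write $\operatorname{sig}(\operatorname{logit}q^*+u)=q^*+D(u+E(u))$. Coordinatewise, $|E(u)|\le u^2$ and $|E'(u)|\le2|u|$ for $|u|\le1$. The matrix $P$ is a projection onto the row space of $A$, so $\kappa\ge1$. For $\|\psi\|_\infty\le\epsilon$, the map
$$u\mapsto(I-P)\psi+Pv-PE(u)$$
sends the ball $\|u\|_\infty\le1/(8\kappa)$ to itself and contracts by a factor $1/4$. At its fixed point $u^\psi$, the vector $u^\psi-\psi$ lies in the row space and $AD(u^\psi+E(u^\psi)-v)=0$. By (6), $q^\psi=\operatorname{sig}(\operatorname{logit}q^*+u^\psi)$. This gives (ii). Contraction gives $\|u^\psi-u^0\|_\infty\le3\kappa\epsilon$, and $\operatorname{sig}$ is $\frac14$-Lipschitz. ∎

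*Tables with given line sums.* Arrange $[n]$ as a balanced binary tree with root $o$, and let $T_a$ be the subtree at $a$. Put $u_o=\mathbf e_o$ and $u_a=\mathbf e_a-\mathbf e_{\operatorname{parent}(a)}$ for $a\neq o$. The $u_a$ form the basis dual to the indicators of the $T_a$.

Use as constraints the sums over $T_a\times T_b\times T_c$ in which at least one of $a,b,c$ is $o$. These are integer combinations of line sums and determine them. We have $\Delta=O(\log n)$.

For $z\ne o$, take $u_a\otimes u_b\otimes u_c$ and subtract the same tensor with every factor $\mathbf e_o$ replaced by $\mathbf e_o-\mathbf e_z$. The subtracted tensor has zero line sums. So the result is a switch for $(a,b,c)$, with at most 7 entries. Each such switch meets $O(1)$ others. Give the switches random priorities and keep those that beat all their neighbours. With high probability this leaves $\Omega(n)$ disjoint switches for every constraint.

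Take $q^*\equiv p$. Then $P$ is a signed sum of seven averaging operators, so $\kappa=7$ works. If $x^0$ is a real array with the given line sums, take $v=P(x^0-q^*)/(p(1-p))$. It is small when $c(p)$ is small. Apply Corollary 2 and Theorem 1 with $\epsilon=n^{-1/400}$. ∎

*Proof of Proposition 1.* In each case we find a growing set of edges whose density is below $1/4$ with probability $\frac12-o(1)$, and above $3/4$ with probability $\frac12-o(1)$. Under a product measure this density is concentrated, so the claim follows.

(a) Take two parts of odd size $p=N/2$, and let $a=\lfloor p/5\rfloor$. Allow exactly the edge counts $(a,a+1)$ and $(p-a,p-a-1)$. Their difference has coprime coordinates, so the segment between them contains no other integer point. The two counts are equally likely, and the entropy maximizer is the midpoint $(p/2,p/2)$.

(b, c) Let $M$ be large and odd, and $N=M^3+M$. Take one block of $M$ edges, with density $s$, and $M^2$ further blocks of $M$ edges, with counts $(M-1)/2+t_j$. The affine map $x\mapsto(t_j-s)_j$ has columns of length 1. Weight $x$ by $\prod_jf(t_j-s)$, where $f$ is even. Complementing all edges preserves this measure and sends $s$ to $1-s$.

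The law of $s$ is proportional to $\binom M{Ms}\Theta(s)^{M^2}$. Here $\Theta(s)=\sum_tB(t)f(t-s)$, and $B(t)\in[1-C(1+t^2)/M,\,1]$ is a normalized binomial coefficient.

For (b), let $f$ be the indicator of $[-W,W]$ with $W=\lfloor M^{1/4}\rfloor$. The sum $\Theta(s)$ has $2W+1$ terms at $s=0$, and $2W$ terms for $0<s<1$. So $\Theta(s)/\Theta(0)\le1-1/(3W)$ for $0<s<1$.

For (c), let $f(u)=e^{-\delta u^2/2}$ with $\delta=4\pi^2/\log M\le120/\log N$. This is $\nu_K$ with $K$ a point. By Poisson summation,
$$\Theta(s)=\sqrt{2\pi/\delta}\,\big(1+2M^{-1/2}\cos2\pi s+O(M^{-1}\log M)\big).$$

In both cases $\Theta(s)/\Theta(0)\le1-M^{-1/2}$ on $[\frac14,\frac34]$. So this interval has probability at most $2^Me^{-M^{3/2}}\to0$. ∎
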